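\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathscr N}
\newcommand{\WW}{\mathscr W}
\newcommand{\EC}{\mathscr C}
\newcommand{\YY}{\mathscr Y}
\newcommand{\ZC}{\mathscr Z}
\newcommand{\AN}{\mathscr A}
\newcommand{\FM}{\mathsf F}
\newcommand{\pp}{\mathbf p}
\newcommand{\gh}{\mathfrak g}
\newcommand{\ee}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
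\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}

\title[Deep congruences between newforms]{On deep congruences between newforms of opposite Atkin--Lehner signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conti and Gr\"af have conjectured that a newform of level $\Gamma_0(p)$ whose $\LL$-invariant has sufficiently negative valuation $-\ell$ is congruent modulo $p^{\ell+1}$ to a ``twin'' with the opposite Atkin--Lehner sign and a nearly opposite $\LL$-invariant. We prove this, up to additive constants in the exponents, for all but an arbitrarily small proportion of newforms. The result holds for every prime and every tame level, with no hypothesis on the residual representation. We also show that, in each weight and away from the two ends of their range, the valuations of $\LL$-invariants occur equally often with the two signs.
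\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}
Let $p$ be a prime number and let $N\geqslant1$ be an integer prime to $p$. We fix an embedding $\overline\QQ\hookrightarrow\CC_p$ and write $v$ for the valuation with $v(p)=1$. For even $k>2$, let $\NN_k$ be the set of normalized newforms of weight $k$ and level $\Gamma_0(Np)$. A form $f\in\NN_k$ has a sign $\eps(f)=\pm1$, defined by $a_p(f)=\eps(f)p^{(k-2)/2}$, which is minus its Atkin--Lehner eigenvalue at $p$. It also has an $\LL$-invariant $\LL(f)\in\CC_p$. Let us write
\[\ell(f)=-v(\LL(f)),\qquad \depth(f,g)=\min_{(n,Np)=1}v(a_n(f)-a_n(g)).\]
Computations for $p=3,5,7,11$ led Conti and Gr\"af to the following prediction \cite[Conjecture~1]{CG26}.

\begin{conjecture}\label{conj}
Let $N=1$ and $C_{p,k}=\fl{\log_p\frac{k-2}{p-1}}+5$. Suppose that $f\in\NN_k$ has $\ell(f)>C_{p,k}$ and that $p$ splits completely in its Hecke field. Then there is a unique $g\in\NN_k$ such that
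\[\eps(g)=-\eps(f),\qquad v(\LL(f)+\LL(g))\geqslant-C_{p,k},\qquad \depth(f,g)\geqslant\ell(f)+1.\]
\end{conjecture}

They expect the splitting hypothesis to be unnecessary, and they report similar data for $N>1$. The weight is fixed and the two $U_p$-eigenvalues are opposite, so these congruences do not follow from the usual local constancy in Coleman families.

Valuations of $\LL$-invariants were tabulated in \cite{Gra17}, \cite{ABGT18}, and \cite{BP24}. The results known towards conjecture~\ref{conj} concern residual congruences. Rozensztajn \cite{Roz15} produces residual congruences between forms of opposite signs under an irreducibility hypothesis. An \cite{An24} uses the ghost theorem of \cite{LTXZ23} to compute almost all $\ell(f)$ when $p\geqslant11$ and the residual representation is irreducible, reducible at $p$, and very generic. In that case his work gives a second form with the same $\ell$ and the same residual representation. It does not give the sign of that form or a deeper congruence (see section~1 of \cite{CG26}).

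We need a little more notation to state our results. Let $\TT$ be the $\ZZ_p$-algebra generated by the Hecke operators $T_n$ with $(n,Np)=1$, and let
\[\NN_k^\pm(\ell)=\{f\in\NN_k\mid\eps(f)=\pm1,\ \ell(f)=\ell\},\qquad \ell_{\max}=\tfrac{(p-1)k}{2(p+1)}.\]
For $k>62$ let us put
\[H=\begin{cases}\log k&\text{if }p\geqslant5,\\ \log k+\max_{|j|\leqslant62}p^{v(k-j)}&\text{if }p\leqslant3.\end{cases}\]
A congruence modulo $p^R$, for real $R$, means that the difference has valuation at least $R$. Implied constants depend only on $p$ and $N$. Our first theorem concerns a single weight.

\begin{theorem}\label{thm1}
There is a constant $C=C(p,N)$ such that the following holds whenever $k>62$ is even and $CH^2\leqslant\ell\leqslant\ell_{\max}-CH$.
\begin{enumerate}
\item The sets $\NN_k^+(\ell)$ and $\NN_k^-(\ell)$ have the same cardinality $n$, and $n\leqslant CH$.
\item For every $T\in\TT$,
\[\textstyle\prod_{f\in\NN_k^+(\ell)}(Y-T(f))\equiv\prod_{g\in\NN_k^-(\ell)}(Y-T(g))\bmod p^{\ell-CH^2}.\]
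\item For every $f\in\NN_k^\pm(\ell)$ there is $g\in\NN_k^\mp(\ell)$ such that
\[\depth(f,g)\geqslant\tfrac{\ell-CH^2}{n}\quad\text{and}\quad v(\LL(f)+\LL(g))\geqslant-\ell+\tfrac{\ell-CH^2}{n}.\]
\item There are $O(\ell)$ forms $f\in\NN_k$ with $\ell(f)\leqslant\ell$, and $O(\ell_{\max}-\ell)$ with $\ell(f)\geqslant\ell$.
\end{enumerate}
\end{theorem}

The size of $\NN_k$ is asymptotic to a positive multiple of $k$. So part (4) shows that the theorem applies to all but $O(H^2)$ forms, and that $\ell(f)$ is typically of order $k$. Our second theorem replaces all losses by constants for most forms.

\begin{theorem}\label{thm2}
For every $\eta>0$ there is a constant $C=C(p,N,\eta)$ with the following property. If $X$ is large enough then, for all but a proportion $\eta$ of the forms $f\in\bigcup_{k\leqslant X}\NN_k$, there is a unique $g$ in the same set $\NN_k$ such that
\[\eps(g)=-\eps(f),\qquad v(\LL(f)+\LL(g))\geqslant-\log_pk-C,\qquad\depth(f,g)\geqslant\ell(f)-C.\]
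\end{theorem}

In particular, if $C$ is replaced by any function of $k$ that tends to infinity, then a twin exists for a set of newforms of density one. This falls short of conjecture~\ref{conj} in two ways: some forms are excluded, and we do not obtain the exact additive constants. On the other hand, $p$, $N$, and the Hecke field are arbitrary, and the residual representation may be Eisenstein or irreducible at $p$.

The proofs explain where the twins come from. They are the points $z=1$ and $z=-1$ of an annulus in the eigencurve, on which $z$ is the $U_p$-eigenvalue divided by $p^{(k-2)/2}$ and $v(z)$ runs roughly from $-\ell$ to $\ell$. Hecke eigenvalues are bounded functions, and a bounded function on a long annulus is nearly constant on its middle circle.

\section{Studying the eigencurve by studying a Fredholm determinant}\label{sec2}

Let $(\pp,q)=(p,\frac{p-1}2)$ if $p$ is odd, let $(\pp,q)=(4,1)$ if $p=2$, and let $v_0=v(\pp)$. Rigid spaces are taken over $\CC_p$. To a form of weight $k$ and character $\psi$ of $p$-power conductor we attach the character $x^{k-2}\psi$ of $\ZZ_p^\times$.

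Let $\ee$ be a residue class modulo $q$. The characters $x^{2e}$ with $e\in\ee$ lie on one component $\WW$ of weight space, an open unit disk with coordinate $w=\chi(1+\pp)-1$. Where $v(w)\geqslant v_0$ we write $w=w_\kappa=(1+\pp)^\kappa-1$ with $v(\kappa)\geqslant0$. Then $v(w_\kappa-w_{\kappa'})=v_0+v(\kappa-\kappa')$, and $x^{2e}$ is the point $\kappa=2e$.

Let $\EC$ be the normalization of the $N$-new part of the reduced cuspidal eigencurve of tame level $\Gamma_0(N)$. Let $\alpha$ be the $U_p$-eigenvalue, so that $v(\alpha)$ is the slope. We use the following standard facts.
\begin{enumerate}
\item[(E1)] The weight and $\alpha^{-1}$ define a finite map from $\EC$ to the product of weight space and $\mathbb G_m$. Locally on weight space, the points of bounded slope lie in an open piece of $\EC$ which is finite and flat over it. Each $T\in\TT$ defines a function on $\EC$ bounded by $1$ (see \cite{CM98}, \cite{Buz07}).
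\item[(E2)] A point of weight $x^{n-1}\psi$ and slope less than $n$, where $n\geqslant1$ and $\psi$ has finite order, comes from a classical $N$-new eigenform \cite{Col96}, \cite{Col97}. Such points with $\psi=1$ are Zariski dense.
\item[(E3)] Let $f$ be in $\NN_k$, or be a newform of weight $k$, level $Np\pp$, character of conductor $p\pp$, and slope less than $k-1$. Then $f$ gives exactly one point of $\EC$, and the weight map is \'etale there (see \cite{CM98}, \cite{Bel21}).
\item[(E4)] At $f\in\NN_k$ we have $\LL(f)=-2\alpha^{-1}\,d\alpha/d\kappa$ (see \cite{GS93}, \cite{Clz10}).
\end{enumerate}

Let $G=\GL_2(\QQ_p)/p^\ZZ$ and $K=\GL_2(\ZZ_p)$, and let $I\subset K$ be defined by $p\mid\gamma_{21}$. Let $\Pi=\mat01p0$ and $\tilde I=I\cup I\Pi\subset G$. The action on the tree shows that $G=K*_I\tilde I$. Let $\OO=\ZZ_p[\mu_p]$.

By a \emph{free module} we mean a right $\OO[G]$-module $\FM$ on which the actions of $K$ and $\tilde I$ come from structures of finite free $\OO[[K]]$- and $\OO[[\tilde I]]$-module that agree over $\OO[[I]]$. We write $t$ for its rank over $\OO[[I]]$, which is divisible by $2$ and by $p+1$. We choose an $\OO[[I]]$-basis which $\Pi$ permutes without fixed points.

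For $\chi\in\WW$, let $C_\chi$ be the space of continuous functions on $\ZZ_p$ with the action
\[(F|\gamma)(x)=\chi(\gamma_{21}x+\gamma_{22})\,F\!\left(\tfrac{\gamma_{11}x+\gamma_{12}}{\gamma_{21}x+\gamma_{22}}\right)\]
of the non-singular integral matrices with $p\mid\gamma_{21}$ and $p\nmid\gamma_{22}$. For $\chi=x^n$, the same formula defines an action of all of $\GL_2(\QQ_p)$ on the space $V_n$ of polynomials of degree at most $n$. For a map $\phi$ on $\FM$ put $(\phi|\gamma)(y)=\phi(y\gamma^{-1})|\gamma$. On the space of continuous homomorphisms $\Hom_I(\FM,C_\chi)\cong C_\chi^t$ we have the operator
\[\textstyle U\phi=\sum_{i=0}^{p-1}\phi|\sigma_i,\qquad\sigma_i=\mat p0{pi}1.\]
It is a $t\times t$ matrix of integrals, against $\OO$-valued measures, of operators $|\gamma$ for which the first column of $\gamma$ is divisible by $p$.

As in \cite{LWX17}, $U$ is compact on locally analytic functions of any small enough radius. Its Fredholm determinant
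\[\textstyle P(w,Y)=\det(1-YU)=\sum_nP_n(w)Y^n\]
is holomorphic on $\WW\times\mathbb A^1$, and $(-1)^nP_n$ is the sum of the principal $n\times n$ minors of $U$ in the Mahler basis $\binom xj$. In particular $|P_n|\leqslant1$.

The next lemma lets us work with a free module throughout. The gluing in its proof is the one used in \cite{BP12}.

\begin{lemma}\label{model}
There is a free module $\FM$, depending only on $p$ and $N$, such that for every $\WW$ the direct image of the cycle $\EC|_\WW$ in $\WW\times\mathbb G_m$ is at most the divisor of $P$.
\end{lemma}

\begin{proof}
Let $\mathsf H$ be the first completed homology, with coefficients in $\OO$, of the modular curves of tame level $\Gamma_0(N)$. By \cite{Eme06}, it is a $G$-module which is finitely generated over $\OO[[K]]$, and $\Hom_I(\mathsf H,V_{k-2})$ is the weight $k$ cohomology of level $\Gamma_0(Np)$. The latter contains $S_k(\Gamma_0(Np))$, with $U$ acting as $U_p$.

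For large $b$ there are surjections $\OO[[K]]^{2b}\to\mathsf H$ and $\OO[[\tilde I]]^{(p+1)b}\to\mathsf H$. Their sources are free of the same rank over the semiperfect ring $\OO[[I]]$. Each is the sum of a projective cover of $\mathsf H$ and a summand which maps to zero, and these two summands are isomorphic by the Krull--Schmidt theorem. So we can identify the sources over $\OO[[I]]$ compatibly with the surjections. As $G=K*_I\tilde I$, this gives a free module $\FM$ with a $G$-equivariant surjection onto $\mathsf H$.

Let $S$ be an irreducible component of the image of $\EC|_\WW$, and let $d$ be the degree of $\EC$ over $S$. By (E2), a Zariski dense set of points $(w_{2e},Y_0)\in S$ lie below $d$ distinct classical eigenforms of level $\Gamma_0(Np)$. At each of these, $P(w_{2e},Y)$ vanishes to order at least $d$ at $Y_0$. Hence $P$ vanishes on $S$. We may choose such a point at which $S$ is \'etale over $\WW$ and meets no other component of the divisor of $P$. This shows that $S$ has multiplicity at least $d$.
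\end{proof}

\section{Combinatorics}\label{sec3}

Let $a\geqslant4$ be an integer and let $m$ be a positive multiple of $p^{a+1}$. For integers $i\geqslant0$ and $b\geqslant1$ let us put
\[\lambda_i=i-\fl{i/p^{a+1}},\qquad \pi_b=(p-1)p^b,\qquad (s_i,\delta(i))=\begin{cases}(1,\ i-m)&\text{if }i\geqslant m,\\(-1,\ m-1-i)&\text{if }i<m.\end{cases}\]
Then $\lambda_{m-1}=\lambda_m$, and
\begin{equation}\label{lam}
s_i(\lambda_i-\lambda_m)=\delta(i)-\fl{\delta(i)/p^{a+1}}\geqslant\tfrac{31}{32}\delta(i).
\end{equation}
We write $e\preceq i$ if $s_e=s_i$ and $\delta(e)\leqslant\delta(i)$. Let us also define
\begin{gather*}
E_m=\{e\in\ee\mid\tfrac{m(p+1)}p<2e+1<m(p+1)\},\\
d(e)=\tfrac{t(2e+1)}{p+1},\qquad\mu_e=t\min\{m,2e+1-m\}-d(e),\\
\textstyle\gh_m=\prod_{e\in E_m}(w-w_{2e})^{\mu_e},\qquad\beta_m=\prod_{e\in E_m}(w-w_{2e})^{s_e}.
\end{gather*}
The $\mu_e$ with $e\in E_m$ are positive integers. The polynomial $\gh_m$ is the analogue for $\FM$ of the coefficient of index $tm$ in the ghost series of Bergdall and Pollack \cite{BP19}.

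\begin{lemma}\label{sums}
Let $e_0\in\ee$.
\begin{enumerate}
\item If $v(w)=\frac1{p-1}$ then $v(\gh_m)=tm^2/(2\pp)$ and $v(\beta_m)=m/\pp$.
\item If $v(\kappa-2e_0)\geqslant a$ and $\nu_e=\max\{0,v(\kappa-2e)-a\}$ then
\[\textstyle v(\gh_m)=t\sum_{i<m}\lambda_i+\sum_{e\in E_m}\mu_e\nu_e,\qquad v(\beta_m)=\lambda_m+\sum_{e\in E_m}s_e\nu_e.\]
If moreover $\nu_e\leqslant\delta(e)/4$ for all $e\in E_m$, then $\sum_{e\in E_m,\,e\preceq i}\nu_e\leqslant\frac38\delta(i)$ for all $i$.
\item If $r\geqslant1$ is an integer and $v(\kappa-2e)=\min\{r,v(2e_0-2e)\}$ for all $e\in E_m$, then $|v(\beta_m)-m(1-p^{-r-1})|\leqslant2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three numbers $m(p+1)/p$, $2m$, and $m(p+1)$ are even and congruent modulo $\pi_a$. Let $\pi\in\{2q,\pi_1,\ldots,\pi_a\}$. Summing over the $e\in E_m$ with $2e\equiv2e_0\bmod\pi$, we get
\[\textstyle\sum s_e=\frac{m(p-1)^2}{p\pi},\qquad\sum\mu_e=\frac{tm^2(p-1)^2}{2p\pi}.\]
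The first formula is a direct count. For the second, note that $\max\{\mu_e,0\}$ is a continuous piecewise linear function of $2e+1$ whose corners lie in one class modulo $\pi$. The sum of such a function over any class modulo $\pi$ is its integral divided by $\pi$. The case $\pi=2q$ gives (1).

The formulas in (2) follow from the same sums and the identities
\[\textstyle\frac{v_0}{2q}+\sum_{b=1}^a\frac1{\pi_b}=\frac{p(1-p^{-a-1})}{(p-1)^2},\qquad\sum_{i<m}\lambda_i=\frac{m^2}2(1-p^{-a-1}).\]
For $\pi=\pi_b$ with arbitrary $b$, the formula for $\sum s_e$ holds with an error of at most $2$. This gives (3).

In the last claim of (2), only the $e$ with $2e\equiv2e_0\bmod\pi_a$ contribute. They form a progression with difference $\pi_a/2\geqslant8$. If $\nu_e$ is largest at $e_1$, then $\nu_e\leqslant v(j)$ for $e=e_1+j\pi_a/2\ne e_1$. So the sum is at most $\delta(i)/4+v(j_1!\,j_2!)$ for some $j_1,j_2$ with $j_1+j_2\leqslant\delta(i)/8$.
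\end{proof}

Let $(x)_j=x(x-1)\cdots(x-j+1)$. We use two bases of the polynomials,
\[\mathsf b_j=\frac{(x)_j}{\fl{j/p^{a+1}}!},\qquad\mathsf t_i=\frac{(px)^i}{\fl{i/p^a}!}.\]
The $\mathsf t_i$ are Berthelot's partial divided powers of $px$ \cite{Ber96}. The next lemma refines, on small disks of weight space, the estimate of Liu, Wan, and Xiao \cite{LWX17}.

\begin{lemma}\label{bases}
Let $e_0\in\ee$ and $\mathcal R=\OO\langle(\kappa-2e_0)/p^a\rangle$, and let $\chi$ be the universal character over $\mathcal R$.
\begin{enumerate}
\item If the first column of $\gamma$ is divisible by $p$, then $\mathsf b_j|\gamma=\sum_ir_i\mathsf t_i$ with $r_i\in\mathcal R$.
\item We have $\mathsf t_i=\sum_{j\leqslant i}J_{ji}\mathsf b_j$ with $v(J_{ji})\geqslant(\lambda_i+\lambda_j)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The series $\sum r_i\mathsf t_i$ with $r_i\in\mathcal R$ converge uniformly on $\ZZ_p$. They form a ring $\mathcal D$ which contains $\ZZ_p[[px]]$. The Gauss valuation of $(\kappa)_i$ in $\mathcal R$ is at least $\sum_{b=1}^a\fl{i/p^b}$, so $\fl{i/p^a}!\binom\kappa i\in\mathcal R$. Hence
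\[\textstyle\chi(\gamma_{21}x+\gamma_{22})=\chi(\gamma_{22})\sum_i\binom\kappa i(\gamma_{21}x/\gamma_{22})^i\in\mathcal D.\]
The equality holds because it holds at infinitely many points $\kappa=2e$.

It remains to show that $\mathsf b_j(y_0+y)\in\mathcal D$ when $y_0\in\ZZ_p$ and $y\in px\ZZ_p[[px]]$. Let $n=\fl{j/p}$. Among the factors of $(y_0+y)_j$ there are $n$ whose product is $p^n(y_1+y/p)_n$ for some $y_1\in\ZZ_p$. This product is $n!$ times the coefficient of $Z^n$ in
\[(1+pZ)^{y_1}\exp\left(y\cdot p^{-1}\log(1+pZ)\right).\]
Since $p^{-1}\log(1+pZ)\in\ZZ_p[[Z]]$, its coefficient of $y^i$, for $i\leqslant n$, is divisible by $n!/i!$. It is therefore divisible by $\fl{n/p^a}!/\fl{i/p^a}!$ in $\ZZ_p$. This suffices, because $\fl{n/p^a}=\fl{j/p^{a+1}}$ and $y^i/\fl{i/p^a}!\in\mathcal D$.

(2) Let $S(i,j)$ be the Stirling numbers of the second kind. Then
\[v(J_{ji})=\lambda_j+(i-j)+v(S(i,j))-v\left(\fl{i/p^a}!/\fl{j/p^a}!\right).\]
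As $\lambda_i-\lambda_j\leqslant i-j$, it is enough to show that $v(J_{ji})\geqslant\lambda_j+(i-j)/2$. This is clear if $\fl{i/p^a}=\fl{j/p^a}$, so suppose not. The number $S(i,j)j!/i!$ is the coefficient of $Z^i$ in $(\exp Z-1)^j$, and so has valuation at least $-\frac{i-j}{p-1}$. Thus
\[\textstyle v(J_{ji})\geqslant\lambda_j+\frac{p-2}{p-1}(i-j)+\sum_{b=1}^a\left(\fl{i/p^b}-\fl{j/p^b}\right).\]
This settles $p\geqslant3$. If $p=2$, the terms with $b=1$ and $b=a$ contribute at least $\fl{\frac{i-j}2}+1$.
\end{proof}

Given an even weight $k>62$, we always put
\[c=(k-2)/2,\qquad r_0=\lceil\log_pk\rceil+2,\]
and take $\ee$ to be the class of $c$. We have $c\in E_m$ if and only if $\frac{k-1}{p+1}<m<\frac{p(k-1)}{p+1}$. In that case $2e<pk$, and so $v(2c-2e)<r_0$, for all $e\in E_m\setminus\{c\}$. Let us call $m$ a \emph{wall} for $k$ if
\[c\in E_m,\qquad\delta(c)\geqslant20r_0,\qquad v(2c-2e)<a+\delta(e)/4\ \text{ for all }e\in E_m\setminus\{c\}.\]

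\begin{lemma}\label{many}
There is a constant $C_1=C_1(p)$ such that for each $k$ one can choose $a$ with the following property. Every interval of length $C_1H$ in $(\frac{k-1}{p+1},\frac{p(k-1)}{p+1})$ whose distance from $c$ exceeds $20r_0+1$ contains a wall.
\end{lemma}

\begin{proof}
We first choose $a$, and a class $\mathfrak m$ modulo $qp^{a+1}$ consisting of multiples of $p^{a+1}$, so that $2(m+j)\not\equiv2c\bmod\pi_a$ for all $m\in\mathfrak m$ and $|j|\leqslant30$. If $p\geqslant5$ we take $a=4$. At most one such $j$ has $p^4\mid c-j$, and since $q\geqslant2$ we can require $m\not\equiv c-j\bmod q$. If $p\leqslant3$ we take the least $a\geqslant4$ such that $p^a$ divides none of the $2c-2j$. In both cases $p^a=O(H)$.

An element $e\in\ee\setminus\{c\}$ with $0<2e<pk$ and $b=v(2c-2e)-a\geqslant0$ rules out only the $8b+2$ consecutive integers $m$ for which $\delta(e)\leqslant4b$. If $b\leqslant7$ then none of them is in $\mathfrak m$. If $b\geqslant8$ then at most $b$ of them are.

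Consider an interval of length $L$. The elements $e$ that affect it lie in an interval of length $L'=L+8r_0+2$. Set aside one for which $b$ is largest; it rules out an interval of length at most $8r_0+2$. At most $2L'/\pi_{a+b}$ of the others have a given value of $b$. So together they rule out at most
\[\sum_{b\geqslant8}\frac{2bL'}{\pi_{a+b}}\leqslant\frac{L'}{qp^{a+1}}\sum_{b\geqslant8}\frac{4b}{2^b}<\frac{L'}{3qp^{a+1}}\]
elements of $\mathfrak m$. Some element remains once $L$ is a large enough multiple of $p^a+r_0$.
\end{proof}

\section{Estimating the Fredholm determinant}\label{sec4}

The first lemma, and its use to force minors of $U$ to vanish, come from \cite{LTXZ23}.

\begin{lemma}\label{rank}
Let $e\in\ee$ be positive, and let $W\phi=\phi|\Pi$ on $\Hom_I(\FM,V_{2e})\cong V_{2e}^t$.
\begin{enumerate}
\item The operator $U+W$ has rank at most $d(e)$. The operator $W$ sends tuples of polynomials of degree at most $j$ to tuples of multiples of $x^{2e-j}$.
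\item The function $P$ has multiplicity at least $\frac{t(2e+1)}2-d(e)$ at both points $(w_{2e},\pm p^{-e})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity and the matrices $\mat011i$ represent $I\backslash K$, and $\mat011i\Pi=\sigma_i$. So $U+W$ factors through $\Hom_K(\FM,V_{2e})$, which has dimension $d(e)$. By our choice of basis, $W$ permutes the coordinates without fixed points and applies $F\mapsto(px)^{2e}F(1/(px))$ to each of them. This proves (1).

It also shows that $W^2=p^{2e}$ and that $W$ has trace zero. So both eigenspaces of $W$ have dimension $t(2e+1)/2$. Intersecting them with the kernel of $U+W$, we see that both kernels of $U\mp p^e$ have at least the dimension in (2). In a suitable basis, that many columns of $1-YU$ vanish at the point in question.
\end{proof}

Let $\Omega$ be the complement in $\WW$ of finitely many disjoint closed disks $|w-w_j|\leqslant|\varpi_j|<1$. A holomorphic function $F$ on $\Omega$ with $|F|\leqslant1$ has a Mittag-Leffler expansion
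\begin{equation}\label{ML}
F=\sum_{i\geqslant0}c_iw^i+\sum_j\sum_{i\geqslant1}c_{j,i}\Big(\frac{\varpi_j}{w-w_j}\Big)^i,\qquad|c_i|,|c_{j,i}|\leqslant1
\end{equation}
(see chapter~2 of \cite{FP04}). In particular $|F-c_0|<1$ at every point of $\Omega$. We apply this to
\[\Omega_m=\{w\in\WW\mid v(w-w_{2e})<v_0+a+\delta(e)/4\text{ for all }e\in E_m\}.\]

\begin{proposition}\label{walls}
For every free module and every $n\geqslant0$ we have
\begin{equation}\label{line}
v(P_n)\geqslant v(\gh_m)+(n-tm)v(\beta_m)
\end{equation}
at all points of $\Omega_m$. The set $S_m$ of those $n$ for which equality holds does not depend on the point. It is non-empty and contained in $[tm-t,tm+t]$.
\end{proposition}

\begin{proof}
Let $F_n=P_n\beta_m^{tm-n}/\gh_m$. We first bound $F_n$ on small disks, then use the maximum principle, and finally find one point of equality.

\emph{Step 1.} Let $e_0\in\ee$ and $v(\kappa-2e_0)\geqslant a$. In the notation of lemma~\ref{sums}, suppose that $\nu_e\leqslant\delta(e)/4$ for all $e\in E_m$.

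Let us index rows and columns by $\ZZ_{\geqslant0}\times\{1,\ldots,t\}$. We call the first coordinate the degree, and apply $\lambda$, $\delta$, and $\preceq$ to it. By lemma~\ref{bases}, the matrix of $U$ in the basis $\mathsf b_j$ is a product $JM$. Here $M$ has entries in $\mathcal R$ and expresses the images of the $\mathsf b_j$ in terms of the $\mathsf t_i$. Rescaling a basis does not change principal minors, so the Cauchy--Binet formula gives
\[\textstyle(-1)^nP_n=\sum_{\xi,\zeta}\det J(\zeta,\xi)\det M(\xi,\zeta),\]
where $\xi$ and $\zeta$ run over the sets of $n$ indices.

Let $\xi^*$ be the symmetric difference of $\xi$ and the set of indices of degree less than $m$, and define $\zeta^*$ similarly. By lemma~\ref{bases} and \eqref{lam},
\begin{equation}\label{detJ}
\textstyle v(\det J(\zeta,\xi))\geqslant t\sum_{i<m}\lambda_i+(n-tm)\lambda_m+\frac{31}{64}\sum_{i\in\xi^*\sqcup\zeta^*}\delta(i).
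\end{equation}

Let $e\in E_m$ be such that $2e$ lies in our disk, and specialize $M$ at $2e$. By lemma~\ref{rank}, $W$ contributes nothing to the part with rows of degree at most $e$ and columns of degree less than $e$. So this part has rank at most $d(e)$. The corank of $M(\xi,\zeta)$, and hence the order of vanishing of its determinant at $2e$, is therefore at least
\[n-d(e)-\#\{i\in\xi\mid\deg i>e\}-\#\{j\in\zeta\mid\deg j\geqslant e\}.\]
This in turn is at least
\[\mu_e+s_e(n-tm)-\#\{i\in\xi^*\sqcup\zeta^*\mid e\preceq i\}.\]
Indeed, for $e\geqslant m$ this is immediate. For $e<m$, the first of the two counts is $n-t(e+1)+\#\{i\in\xi^*\mid e\preceq i\}$, and the second is at most $n-te+\#\{j\in\zeta^*\mid e\preceq j\}$.

An element of $\mathcal R$ which vanishes at $2e$ is divisible in $\mathcal R$ by $(\kappa-2e)/p^a$. So each zero at $2e$ contributes $\nu_e$ to the valuation of $\det M(\xi,\zeta)$ at $\kappa$. Adding these contributions to \eqref{detJ} and using lemma~\ref{sums}(2), we find that the term $(\xi,\zeta)$ of $F_n$ has valuation at least
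\[\sum_{i\in\xi^*\sqcup\zeta^*}\Big(\tfrac{31}{64}\delta(i)-\sum_{e\preceq i}\nu_e\Big)\geqslant\tfrac7{64}\sum_{i\in\xi^*\sqcup\zeta^*}\delta(i).\]
Thus $|F_n|\leqslant1$ at $\kappa$. If $|n-tm|>t$ then $\xi^*$ has an element with $\delta\geqslant1$, so $|F_n|<1$ at $\kappa$.

\emph{Step 2.} There are finitely many disks as in step~1. They contain all poles of $F_n$, and the Gauss norm of $F_n$ on each of them is at most $1$. As $|w|\to1$, both $|\gh_m|$ and $|\beta_m|$ tend to $1$, while $|P_n|\leqslant1$. By the maximum principle, $|F_n|\leqslant1$ outside these disks. Together with step~1 this proves \eqref{line}.

By \eqref{ML}, if $|F_n|=1$ at one point of $\Omega_m$ then $|F_n|=1$ at all of them. Some points of $\Omega_m$ are covered by step~1, so this forces $|n-tm|\leqslant t$.

\emph{Step 3.} It remains to show that $S_m\ne\varnothing$. As in \cite{LWX17}, we use an Atkin--Lehner symmetry. Let $n=m/\pp$, and choose $\psi$ of conductor $p\pp$ such that $\chi=x^{n-1}\psi$ lies in $\WW$. At this point $v(w)=\frac1{p-1}$. By \eqref{line} and lemma~\ref{sums}(1), the Newton polygon of $P$ lies on or above the line of slope $n$ through $(tm,tmn/2)$. We must show that it meets this line.

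Let $I'\subset I$ be defined by $\pp\mid\gamma_{12}$. Consider the functions in $C_\chi$ which are polynomials of degree less than $n$ on each coset of $\pp\ZZ_p$. They form the representation of $I$ induced from the representation $V_{n-1}\otimes\psi(\gamma_{22})$ of $I'$. By Frobenius reciprocity, $\Hom_I(\FM,C_\chi)$ thus contains the space
\[\mathcal H=\{\phi\colon\FM\to V_{n-1}\mid\phi|\gamma=\psi(\gamma_{22})^{-1}\phi\text{ for }\gamma\in I'\}\]
of dimension $t\pp n=tm$, on which $U$ is still given by $\sum_i\phi|\sigma_i$. The Newton polygon at $tm$ is at most $v(\det U|_{\mathcal H})$. In particular, this valuation is at least $tmn/2$.

The matrix $\Pi'=\mat0{\pp/p}10$ normalizes $I'$ and swaps the diagonal entries. Extend $\psi$ by $\psi(p)=1$. Since $\psi(\gamma_{11})\psi(\gamma_{22})=\psi(\det\gamma)$ on $I'$, the space $\mathcal H'=\mathcal H|\Pi'$ is the analogue of $\mathcal H$ for the even character $x^{n-1}\psi^{-1}$ and a twist of $\FM$ by a character. That twist is again a free module, so also $v(\det U|_{\mathcal H'})\geqslant tmn/2$.

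Under $\Pi'$, the operator $U$ on $\mathcal H'$ corresponds to $U'\phi=\sum_j\phi|\sigma_j'$ on $\mathcal H$, where $\sigma'_j=\mat1{\pp j}0p$. We have
\[\sigma_i\sigma_j'=p\begin{pmatrix}1-\pp ij&\pp j\\-\pp i^2j&1+\pp ij\end{pmatrix}\begin{pmatrix}1&0\\i&1\end{pmatrix},\]
and $\sum_{j=0}^{p-1}\psi(1+\pp ij)^{-1}=0$ for $0<i<p$. Hence $U'U=p^n$ on $\mathcal H$. So the two valuations add up to $tmn$, and both equal $tmn/2$.
\end{proof}

\section{Proof of theorem~\ref{thm1}}\label{sec5}

From now on $\FM$ is the module of lemma~\ref{model}. Throughout this section we fix $k$ and $a$, and we use the coordinates
\[\tau=\kappa-2c,\qquad z=p^{-c}\alpha=p^{-c}Y^{-1},\qquad u=z-z^{-1},\qquad\Lambda=-u/\tau.\]
A form $f\in\NN_k$ has $(\tau,z)=(0,\eps(f))$. By (E3) and (E4), the meromorphic function $\Lambda$ on $\EC$ takes the value
\[\Lambda(f)=\eps(f)\LL(f).\]

Let $n_0=t(k-1)/2$ and $n_1=n_0-d(c)$. By lemma~\ref{rank}, the coefficient of $\tau^j$ in $P$ is divisible by $u^{n_1-j}$ for $j\leqslant n_1$. Substituting $\tau=-u/\Lambda$ therefore gives a series
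\[\textstyle Q(z,\Lambda)=z^{n_0}u^{-n_1}P=\sum_{i\in\ZZ,\,j\geqslant0}q_{ij}z^i\Lambda^{-j},\]
which converges when $v(z)=y$ and $v(\Lambda)=-\ell$ with $\ell\geqslant|y|$. Let us call $(i,j)$ \emph{dominant} at $(\ell,y)$ if it minimizes $v(q_{ij})+iy+j\ell$.

For $\eps=\pm1$, the polynomial $Q(\eps,\Lambda)$ in $\Lambda^{-1}$ comes from the homogeneous part of degree $n_1$ of $P$ at $(0,\eps)$. If it is non-zero, we regard it as having $n_1$ zeros in $\mathbb P^1$. By lemma~\ref{model}, $P$ is locally divisible by the product of the equations of the branches through the forms of sign $\eps$. Taking tangent cones, as in \cite{ABGT18}, we conclude that
\begin{equation}\label{cone}
\text{the $\Lambda(f)$ with $\eps(f)=\eps$ form a sub-multiset of the zeros of $Q(\eps,\Lambda)$.}
\end{equation}

Let $m$ be a wall. We call it a \emph{left} wall if $s_c=1$, that is if $m\leqslant c$, and a \emph{right} wall otherwise. We write
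\[\mu(m)=\mu_c=n_1-t\,|m-\tfrac{k-1}2|.\]
The annulus $r_0\leqslant v(\tau)\leqslant r_0+1$ lies in $\Omega_m$, and $v(\kappa-2e)$ is constant on it for $e\in E_m\setminus\{c\}$. So on this annulus
\begin{equation}\label{ellm}
v(\beta_m)=c-s_c(\ell_m-v(\tau))
\end{equation}
for a constant $\ell_m$. By lemma~\ref{sums}(3), $\ell_m$ differs from $|c-m|$ by at most $3r_0+1$. In particular $\ell_m\geqslant16r_0$.

Let $h$ be a positive integer. Let us say that $\ell\in\QQ$ is \emph{enclosed with width $h$} if there are left walls $m_1,m_2$ such that
\[\ell_{m_1}\leqslant\ell\leqslant\ell_{m_2}\leqslant\ell_{m_1}+h,\qquad|m_1-m_2|\leqslant h,\]
and there are also two right walls with these properties. In that case we put
\[r_1=r_0+th(h+2)+h+1,\qquad R=\ell-r_1,\qquad\AN=\{z\mid-R\leqslant v(z)\leqslant R\}.\]
Theorem~\ref{thm1} is a consequence of the following two propositions. In both, $\ell$ is enclosed with width $h$ and $R>0$.

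\begin{proposition}\label{flat}
If $|y|\leqslant R$ and $(i,j)$ is dominant at $(\ell,y)$, then $i=0$ and $\mu(m_2)-t\leqslant j\leqslant\mu(m_1)+t$.
\end{proposition}

\begin{proposition}\label{annulus}
Let $\ZC\subset\EC|_\WW$ be the locus where $v(w)\geqslant v_0$, $z\in\AN$, and $v(\Lambda)=-\ell$. Then $z\colon\ZC\to\AN$ is finite and flat of degree at most $t(h+2)$. Its fiber over $\pm1$ is reduced and equal to $\NN_k^\pm(\ell)$.
\end{proposition}

\begin{proof}[Proof that propositions~\ref{flat} and~\ref{annulus} imply theorem~\ref{thm1}]
We may assume that $\ell$ is rational. Choose $a$ as in lemma~\ref{many}. If $C$ is large enough, that lemma and the estimate for $\ell_m$ show that $\ell$ is enclosed with width $h=O(H)$, and that $r_1<CH^2$. Proposition~\ref{annulus} then gives (1).

Let $\varphi$ be a function on $\ZC$ bounded by $1$. Each coefficient of its characteristic polynomial over $\AN$ is a Laurent series $\sum c_iz^i$ bounded by $1$, so $v(c_i)\geqslant|i|R$. The values of this series at $1$ and $-1$ are therefore congruent modulo $p^R$. This gives (2).

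Now take $\varphi=\sum x_i\varphi_i$ with $x_i\in\OO_{\CC_p}$, where the $\varphi_i$ are $p^\ell\Lambda$ and finitely many Hecke operators. Evaluating the congruence at $Y=\varphi(f)$ gives
\[\textstyle\prod_{g\in\NN_k^\mp(\ell)}\sum_ix_i(\varphi_i(f)-\varphi_i(g))\equiv0\bmod p^R\]
for all $x_i$. By Gauss's lemma, some $g$ has $v(\varphi_i(f)-\varphi_i(g))\geqslant R/n$ for all $i$. There are finitely many $g$, so one of them works for all Hecke operators at once. Since $\Lambda(f)-\Lambda(g)=\pm(\LL(f)+\LL(g))$, this gives (3).

Finally, proposition~\ref{flat} with $y=0$ shows that $Q(\pm1,\Lambda)$ is non-zero. It also shows that this polynomial has at most $\mu(m_1)+t$ zeros with $-v(\Lambda)\geqslant\ell$, and at most $n_1-\mu(m_2)+t$ zeros with $-v(\Lambda)\leqslant\ell$. These numbers are $t(\ell_{\max}-\ell)+O(H)$ and $t\ell+O(H)$. So (4) follows from \eqref{cone}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{flat}]
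Let $m$ be any wall and let $y_m=-s_c(\ell_m-r_0-\frac12)$. We first show that
\begin{equation}\label{atwall}
\text{every dominant $(i,j)$ at $(\ell_m,y_m)$ has $i=0$ and $|j-\mu(m)|\leqslant t$.}
\end{equation}
There we have $v(\tau)=r_0+\frac12$ and $v(Y)=-v(\beta_m)$. By proposition~\ref{walls}, the largest terms $P_nY^n$ are those with $n\in S_m$. For such $n$, that proposition also shows that $|P_n|$ is a constant times $|\tau|^j$ on $r_0\leqslant v(\tau)\leqslant r_0+1$, where
\[j=\mu(m)+s_c(n-tm).\]
So $\tau^j$ is the only largest monomial of $P_n$. The largest monomial of $u$ is $z^{s_c}$. Hence the term $P_nY^n$ contributes to $Q$ the leading monomial $z^i\Lambda^{-j}$ with
\[i=n_0+s_c(j-n_1)-n=n_0-tm+s_c(\mu(m)-n_1)=0.\]
Different $n$ give different $j$, so nothing cancels. This proves \eqref{atwall}.

For $b=1,2$, let $(0,j_b)$ be dominant at $(\ell_{m_b},y_{m_b})$. Adding the inequalities which express the dominance of $(i,j)$ and of $(0,j_b)$, we get
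\begin{equation}\label{mono}
i(y-y_{m_b})+(j-j_b)(\ell-\ell_{m_b})\leqslant0.
\end{equation}
Our choice of $r_1$ ensures that $y-y_{m_b}>th(h+2)$. Suppose that $i\geqslant1$. Then \eqref{mono} forces $j_2<j<j_1$, and so
\[th(h+2)<(j_1-j)(\ell-\ell_{m_1})\leqslant(j_1-j_2)h\leqslant th(h+2),\]
which is absurd. Thus $i\leqslant0$. The same argument with the right walls gives $i\geqslant0$.

Now \eqref{mono} gives $j\leqslant j_1$ if $\ell>\ell_{m_1}$. If $\ell=\ell_{m_1}$ then $(0,j)$ is itself dominant at $(\ell_{m_1},y_{m_1})$. In either case $j\leqslant\mu(m_1)+t$ by \eqref{atwall}. The lower bound follows in the same way from $m_2$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{annulus}]
Let $\mathscr S$ be the circle $v(\Lambda)=-\ell$. By proposition~\ref{flat}, on $\AN\times\mathscr S$ the series $Q$ is a polynomial in $\Lambda^{-1}$ with constant coefficients plus a function of strictly smaller norm. The exponents in this polynomial lie in an interval of length at most $t(h+2)$. By Weierstrass preparation, the divisor of $Q$ is finite and flat over $\AN$ of degree at most $t(h+2)$.

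Since $\EC$ is smooth, $\Lambda$ is a morphism to $\mathbb P^1$, and its graph is closed. On $\ZC$ we have $\tau=-u/\Lambda$, so (E1) implies that $(z,\Lambda)\colon\ZC\to\AN\times\mathscr S$ is finite. The function $\tau$, and hence $u$, does not vanish identically on any component of $\ZC$. Away from $u=0$, the map $(z,\Lambda)\mapsto(z,\tau)$ is an open immersion. So lemma~\ref{model} shows that the direct image of $\ZC$ is at most the divisor of $Q$. Therefore $\ZC\to\AN$ is finite of degree at most $t(h+2)$. It is flat because $\ZC$ is a smooth curve.

A point of $\ZC$ with $z=\pm1$ has $\tau=0$ and $\alpha=\pm p^c$. It is classical by (E2). It is not old at $p$, since then $\alpha$ would have complex absolute value $p^{c+1/2}$ by Deligne's theorem. So the fiber is $\NN_k^\pm(\ell)$. At these points $\tau$ is a local parameter by (E3), and hence so is $u=-\Lambda\tau$. Thus the fiber is reduced.
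\end{proof}

\section{Proof of theorem~\ref{thm2}}\label{sec6}

We keep the notation of section~\ref{sec5}. The new task is to show that the cover $\ZC\to\AN$ usually splits. For this we show that its sheets are usually far apart.

Let $m^+=m+p^{a+1}$ and $\Omega=\Omega_m\cap\Omega_{m^+}$. Thus $\Omega$ is obtained from $\WW$ by removing \emph{holes} $v(\kappa-2e)\geqslant\rho$, where $\rho=a+\delta(e)/4$ is formed with respect to $m$ or $m^+$. The corresponding \emph{enlarged hole} is the disk $v(\kappa-2e)\geqslant\fl{\rho/2}$. Let $\Omega'$ be the complement of the enlarged holes in the disk $v(\kappa)\geqslant0$. We have
\[\textstyle\varsigma:=\sum_{\text{holes}}p^{-\fl{\rho/2}}=O(p^{-a/2}),\]
and we assume that $a$ is so large that $\varsigma\leqslant\frac12$ for all $m$. Inspecting each term of \eqref{ML}, we see that
\begin{equation}\label{lip}
v(F(\kappa)-F(\kappa'))\geqslant v(\kappa-\kappa')\quad\text{if }|F|\leqslant1\text{ on }\Omega\text{ and }\kappa,\kappa'\in\Omega'.
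\end{equation}

By proposition~\ref{walls}, the Newton polygon of $P(w,Y)$ has vertices at $\min S_m$ and $\max S_{m^+}$ for every $w\in\Omega$. The slopes between these vertices are exactly those in $[v(\beta_m),v(\beta_{m^+})]$. So they come from a polynomial factor of $P$ over $\Omega$, of degree at most $t(p^{a+1}+2)$. It follows from (E1) and lemma~\ref{model} that the locus
\[\YY_m=\{v(\beta_m)\leqslant v(\alpha)\leqslant v(\beta_{m^+})\}\subset\EC|_\Omega\]
is finite and flat over $\Omega$ of at most that degree. For $T\in\TT$, let $\Delta_T$ be the discriminant of the characteristic polynomial of $T$ on $\YY_m$. It is a function on $\Omega$ bounded by $1$.

Let us call $(k,m)$ a \emph{pair} if $p^{a+1}\mid m$ and $c\in E_m\cap E_{m^+}$. We call a pair \emph{$B$-separated} if $m$ and $m^+$ are walls for $k$, the annulus $r_0\leqslant v(\tau)\leqslant2r_0$ lies in $\Omega'$, and some $T\in\TT$ has $v(\Delta_T)\leqslant B$ at every point of this annulus.

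\begin{proposition}\label{most}
Let $\eta>0$ and let $a$ be large enough. There is an integer $B$ such that, for large $X$, all but $O(\eta X^2/p^{a+1})$ of the pairs with $k\leqslant X$ are $B$-separated.
\end{proposition}

\begin{proposition}\label{split}
Suppose that $\ell$ is enclosed with width $h$, and that on each side the enclosing walls are the walls $m,m^+$ of a $B$-separated pair. Suppose also that $4B<r_1\leqslant2r_0$. Then for each $f\in\NN_k^\pm(\ell)$ there is $g\in\NN_k^\mp(\ell)$ such that
\[\depth(f,g)\geqslant\ell-2B,\qquad v(\LL(f)+\LL(g))\geqslant-r_1,\]
and $\depth(f,g')\leqslant B$ for all other $g'\in\NN_k^\mp(\ell)$.
\end{proposition}

\begin{proof}[Proof that propositions~\ref{most} and~\ref{split} imply theorem~\ref{thm2}]
Let $\eta<1$. Choose $a$ and $B$ as in proposition~\ref{most}, with $p^{-a-1}\leqslant\eta$, and let $h=\lceil p^{a+1}/\eta\rceil$. We may discard finitely many weights, so we assume that $r_0$ is large in terms of $a$, $B$, and $h$. Then the two walls of a separated pair lie on the same side, and $4B<r_1\leqslant2r_0$.

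Call a pair \emph{usable} if it is $B$-separated and $|\ell_m-\ell_{m^+}|\leqslant h$. Call $\ell$ \emph{good} if it is enclosed by usable pairs on both sides. If $\ell(f)$ is good, then proposition~\ref{split} gives a form $g$ as required, with $C=2B+th(h+2)+h+4$. This form is unique. Indeed, since $\ell(f)\geqslant16r_0$, the condition on $\LL(g)$ forces $\ell(g)=\ell(f)$, and we have $\ell(f)-C>B$.

It remains to count the forms for which $\ell(f)$ is not good. Let $Q_0=\sum_jq_{0j}\Lambda^{-j}$. By \eqref{atwall}, at each wall the dominant exponents of $Q_0$ at $\ell_m$ are within $t$ of $\mu(m)$. So on each side $\ell_m$ is a monotone function of the wall $m$. As $\ell_m=O(k)$, only $O(k/h)$ separated pairs of weight $k$ fail to be usable. Thus, if $u_k$ is the number of unusable pairs of weight $k$, then
\[\textstyle\sum_{k\leqslant X}u_k=O(\eta X^2/p^{a+1}).\]

Number the zeros of $Q_0$ in order of decreasing $v(\Lambda^{-1})$. Suppose that $j$ lies between $\mu(m)$ and $\mu(m^+)$ for a usable pair, at distance more than $t$ from both. Then the valuation of the $j$th zero lies between $\ell_m$ and $\ell_{m^+}$. On each side, the intervals between $\mu(m)$ and $\mu(m^+)$ for all pairs have length $tp^{a+1}$, and they tile $[0,n_1]$ up to $O(p^{a+1})$ at the ends. So the $j$th zero has a good valuation for all $j\in[1,n_1]$ with at most
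\[O\left(k/p^{a+1}+p^{a+1}(u_k+1)\right)\]
exceptions.

By proposition~\ref{flat}, $Q(\pm1,\Lambda)$ and $Q_0$ have equally many zeros of each good valuation. So the same expression bounds the number of the remaining zeros of $Q(\pm1,\Lambda)$. By \eqref{cone}, it also bounds the number of $f\in\NN_k$ for which $\ell(f)$ is not good. (If no valuation is good, this is trivial, since $\#\NN_k=O(n_1)$.) The sum over $k\leqslant X$ is $O(\eta X^2)$ for large $X$, while the total number of forms is asymptotic to a positive multiple of $X^2$. Rescaling $\eta$ completes the proof.
\end{proof}

To prove proposition~\ref{most}, we bound a discriminant at one point and then spread the bound over most of $\ZZ_p$.

\begin{lemma}\label{anchor}
Given $a$ and $\eta>0$, there is $B_1$ with the following property. For all multiples $m$ of $p^{a+1}$ outside a set of relative upper density at most $\eta$, there are $T\in\TT$ and $w^*\in\WW$ with $v(w^*)=\frac1{p-1}$ and $v(\Delta_T(w^*))\leqslant B_1$.
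\end{lemma}

\begin{proof}
Let $n=m^+/\pp+1$, and let $w^*$ be a point $x^{n-1}\psi$ of $\WW$ with $\psi$ of conductor $p\pp$. By lemma~\ref{sums}(1), the points of $\YY_m$ over $w^*$ have slopes in $[n-B_0,n-1]$, where $B_0=p^{a+1}/\pp+1$. By (E2) and (E3), this fiber is reduced and consists of distinct newforms of weight $n+1$ and level $Np\pp$.

The complex conjugate of such a newform has character $\psi^{-1}$ and $U_p$-eigenvalue $p^n/\alpha$. Its eigenvalue for $T_j$ is the original one multiplied by $\psi(j)^{-1}$. So conjugation preserves depths, and it produces points of $\EC$ of slope at most $B_0$. Their weight is $\langle x\rangle^{n-1}\psi_0$, where $\langle x\rangle$ is the projection to $1+\pp\ZZ_p$ and $\psi_0$ is one of the finitely many characters of conductor $p\pp$.

By (E1), the compact set $\{\langle x\rangle^\nu\psi_0\mid\nu\in\ZZ_p\}$ is covered by finitely many affinoid disks, over each of which the points of slope at most $B_0$ lie in a finite flat piece of $\EC$. For a large integer $\nu$ in such a disk, the fiber of this piece is reduced and consists of distinct newforms. By strong multiplicity one, some element of $\TT$ has non-zero discriminant on the piece. This discriminant has finitely many zeros. So, for $\nu$ outside a finite union of disks of arbitrarily small measure, the depths between distinct points of slope at most $B_0$ are bounded.

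As $m$ varies, $n$ runs through an arithmetic progression. Hence, outside a set of relative upper density at most $\eta$, the depths between distinct points of $\YY_m$ over $w^*$ are at most a constant $B_0'$. Choose finitely many Hecke operators which realize these depths, and let $T$ be a Haar-random $\ZZ_p$-linear combination of them. For two given points, the values of $T$ differ by an element of valuation greater than $B_0'+j$ with probability at most $p^{-j}$. If $p^j>t^2(p^{a+1}+2)^2$, some $T$ avoids all these events. Its discriminant has bounded valuation.
\end{proof}

By a \emph{disk of level $b$} we mean a closed disk $v(\kappa-\kappa_0)\geqslant b$ with $\kappa_0\in\ZZ_p$ and $b\in\ZZ_{\geqslant0}$. Let us call it \emph{clear} if it is not contained in an enlarged hole.

\begin{lemma}\label{mean}
Let $\Delta$ be holomorphic on $\Omega$ with $|\Delta|\leqslant1$, and suppose that $v(\Delta(w^*))\leqslant B_1$ at a point with $v(w^*)=\frac1{p-1}$. For a disk $D$ not contained in a hole, let $\Phi(D)$ be the Gauss valuation of $\Delta$ on $D$. Then for every $b\geqslant0$,
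\[A_b:=p^{-b}\sum_{D\text{ clear of level }b}\Phi(D)\leqslant4v_0(p-1)B_1.\]
\end{lemma}

\begin{proof}
The Gauss valuation of $\Delta$ on the circle $v(w)=r$ is a non-negative concave function of $r\in(0,v_0]$. So the disk $D_0$ of level $0$ has $\Phi(D_0)\leqslant v_0(p-1)B_1$.

Write $D^+$ for the disk of the previous level which contains $D$, and put $\Phi(D_0^+)=0$. Let $\Theta(D)=p\Phi(D)-\Phi(D^+)$. Suppose that none of the $p$ disks $D'\subset D$ of the next level lies in a hole. At the Gauss point of $D$, the slopes of $v(\Delta)$ in all directions add up to zero. By concavity, the slopes towards $D'$ and $D^+$ are at least $\Phi(D')-\Phi(D)$ and $\Phi(D^+)-\Phi(D)$. The other slopes are non-negative, as the other residue classes lie in $\Omega$. Rearranging, we get
\begin{equation}\label{super}
\textstyle p^{-1}\sum_{D'}\Theta(D')\leqslant\Theta(D).
\end{equation}
This applies in particular to every clear $D$.

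Call $D$ a \emph{leaf} if $D^+$ is clear and $D$ is not. A leaf $D$ of level $b$ is a maximal enlarged hole, so every hole which meets it has $\rho\geqslant2b$. For $0\leqslant i<b$, let $\Phi_i\geqslant0$ be the mean of $\Phi$ over the disks of level $b+i$ in $D$, and let $\Phi_{-1}=\Phi(D^+)$. Iterating \eqref{super} gives $p\Phi_i-\Phi_{i-1}\leqslant\Theta(D)$. We multiply by $p^i$ and sum over $i$ to get
\[\Theta(D)\geqslant-p^{1-b}\Phi(D^+)\geqslant-A_{b-1}.\]

Now let us iterate \eqref{super} from $D_0$ down to level $b\geqslant1$, stopping at the leaves. The disks of level $b$ that we reach contribute at least $pA_b-A_{b-1}$. Therefore
\[pA_b-A_{b-1}\leqslant p\Phi(D_0)+\varsigma\max_{b'<b}A_{b'}.\]
Since $\varsigma\leqslant\frac12$, we get $A_b\leqslant\Phi(D_0)+\frac34\max_{b'<b}A_{b'}$. By induction, $A_b\leqslant4\Phi(D_0)$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{most}]
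We may fix $\ee$. Let $a$ be so large that $\varsigma\leqslant\eta$ for all $m$. Let $B_1$ be as in lemma~\ref{anchor}, and let $B\geqslant B_1/\eta$ be a positive integer. The values $m<X$ excluded in that lemma account for $O(\eta X^2/p^{a+1})$ pairs. Fix any other $m<X$, together with its operator $T$. We discard the following weights $k\leqslant X$.
\begin{enumerate}
\item Those for which $2c$ lies in an enlarged hole with center $2e\ne2c$. Then $2c-2e$ is a non-zero multiple of $p^{\fl{\rho/2}}$ of size $O(X)$. So there are $O(\varsigma X)$ such weights.
\item Those for which $\delta(c)<20r_0$ with respect to $m$ or $m^+$, and those with $r_0\leqslant B$. There are $o(X)$ of these, uniformly in $m$.
\item Those for which the disk $D$ of level $B+1$ around $2c$ is not clear, or has $\Phi(D)>B$ for $\Delta=\Delta_T$. By lemma~\ref{mean}, such disks meet $\ZZ_p$ in a set of measure $O(\eta)$. So there are $O(\eta X)$ such weights for large $X$.
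\end{enumerate}
For each remaining pair, $m$ and $m^+$ are walls, and the annulus $r_0\leqslant v(\tau)\leqslant2r_0$ lies in $D\cap\Omega'$. A point in a general residue class of $D$ lies in $\Omega'$ and has $v(\Delta_T)=\Phi(D)\leqslant B$. By \eqref{lip}, $v(\Delta_T)\leqslant B$ on all of $D\cap\Omega'$. So the pair is $B$-separated.
\end{proof}

\begin{proof}[Proof of proposition~\ref{split}]
We use the following form of Hensel's lemma. Consider a finite flat cover of a reduced affinoid, and a function $T$ on it which is bounded by $1$. Suppose that the characteristic polynomial of $T$ is congruent modulo $p^r$ to a monic $\Xi_0\in\OO_{\CC_p}[Y]$ whose discriminant has valuation at most $B<r/2$. Then the cover is a disjoint union of copies of the base. They are indexed by the roots $\theta$ of $\Xi_0$, and $T\equiv\theta\bmod p^{r-B}$ on the copy indexed by $\theta$.

Consider the left pair, with its operator $T$, and let $\Xi$ be the characteristic polynomial of $T$ on $\YY_m$. By \eqref{lip}, $\Xi$ is constant modulo $p^{r_1}$ on the circle $\Gamma=\{v(\tau)=r_1\}$. So $\YY_m$ splits over $\Gamma$, and $T$ is constant modulo $p^{r_1-B}$ on each copy. For any $T'\in\TT$ we have
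\[T'\,\Xi'(T)=\Upsilon(T),\quad\text{where }\Upsilon(Y)=\operatorname{tr}_{\YY_m/\Omega}\Big(T'\,\frac{\Xi(Y)}{Y-T}\Big).\]
The coefficients of $\Upsilon$ are bounded by $1$ on $\Omega$, so they too are constant modulo $p^{r_1}$ on $\Gamma$. Since $v(\Xi'(T))\leqslant B$ over $\Gamma$, we conclude that
\begin{equation}\label{const}
\text{every $T'\in\TT$ is constant modulo $p^{r_1-2B}$ on each copy of $\Gamma$.}
\end{equation}

The part of $\ZC$ over the boundary circle $v(z)=-R$ is the locus in $\EC|_\WW$ where $v(\tau)=r_1$ and $v(\alpha)=c-\ell+r_1$. Formula \eqref{ellm} remains valid on $\Gamma$, so this locus lies in $\YY_m$. A unit on a circle has constant absolute value. Hence the locus is a union of copies of $\Gamma$.

On such a copy, $p^\ell\Lambda$ is a unit, so its reduction is a monomial. By proposition~\ref{flat}, this reduction takes its values among the roots of a fixed polynomial, so it is constant. The relation $z(1-z^{-2})=-\Lambda\tau$ then shows that $z$ maps the copy isomorphically onto the boundary circle. The right pair gives the same description over $v(z)=R$, including \eqref{const}.

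Let $\Psi$ be the characteristic polynomial over $\AN$ of the operator $T$ of the left pair. On $v(z)=-R$, it is congruent modulo $p^{r_1-B}$ to a constant polynomial $\Psi_0$ whose discriminant has valuation at most $B$. On $v(z)=R$, it is constant modulo $p^{r_1-2B}$. Now, if a Laurent series $\sum c_iz^i$ is constant modulo $p^{r_1-2B}$ on each of the two boundary circles, then
\begin{equation}\label{schwarz}
v(c_i)\geqslant r_1-2B+|i|R\quad\text{for }i\ne0.
\end{equation}
So $\Psi\equiv\Psi_0\bmod p^{r_1-2B}$ on all of $\AN$. As $r_1>4B$, Hensel's lemma shows that $\ZC$ is a disjoint union of copies of $\AN$. Moreover, values of $T$ on different copies differ by elements of valuation at most $B$.

Let $g$ be the point with $z=-\eps(f)$ on the copy of $\AN$ through $f$. By proposition~\ref{annulus}, it is a form in $\NN_k^\mp(\ell)$. Every other $g'\in\NN_k^\mp(\ell)$ lies on a different copy, so $\depth(f,g')\leqslant B$. By \eqref{const}, the bound \eqref{schwarz} applies to every $T'\in\TT$ on the copy through $f$. Hence
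\[\depth(f,g)\geqslant r_1-2B+R=\ell-2B.\]
Finally, $v(\Lambda)=-\ell$ on this copy, so the coefficient of $z^i$ in $\Lambda$ has valuation at least $-\ell+|i|R$. Therefore
\[v(\LL(f)+\LL(g))=v(\Lambda(f)-\Lambda(g))\geqslant-\ell+R=-r_1.\qedhere\]
\end{proof}

\end{document}
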